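\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title{A Logarithmic Rate in the Fully Inhomogeneous\\ $p$-Adic Littlewood Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

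\begin{abstract}
For each prime $p$ there is a constant $C_p$ such that almost every $\alpha\in\R$ satisfies
\[
\forall\delta\in\R,\ \forall\kappa\in\Z_p,\qquad
\liminf_{q\to+\infty}\ q\log q\,\inn{q\alpha+\delta}\,|q+\kappa|_p\le C_p .
\]
This rate is best possible up to a factor $\log\log q$. We also show that, without the factor $\log q$, the lower limit vanishes for all $\delta,\kappa$ unless $\alpha$ lies in a set of Hausdorff dimension zero. Both results strengthen the almost-everywhere theorem of Aka, Gorodnik, Vishe and Yifrach.
\end{abstract}

\section{Introduction}

Write $\inn{\cdot}$ for the distance to the nearest integer. Littlewood conjectured that $q\inn{q\alpha}\inn{q\beta}$ has lower limit zero for all real $\alpha,\beta$. Cassels \cite{Cas} asked whether some pair retains this property under every shift, that is, whether one can have
\begin{equation}\label{eq:cassels}
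\forall\delta,\kappa\in\R,\qquad\liminf_{|q|\to\infty}|q|\,\inn{q\alpha+\delta}\inn{q\beta+\kappa}=0 .
\end{equation}
Shapira \cite{Sha} proved that almost every pair does. Kim \cite{Kim} showed that the exceptional pairs form a set of Hausdorff dimension one, and Moshchevitin \cite{Mos} recently found exceptions with $1,\alpha,\beta$ linearly independent over $\Q$. As for rates, Gorodnik and Vishe \cite{GV} inserted in \eqref{eq:cassels} a small power of the five times iterated logarithm of $|q|$, and announced a $p$-adic counterpart. Much more is known when one of the two shifts is fixed in advance. After \cite{HJK,CZ,CT}, Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ} reached the rate $C/\log q$ in that setting, through a covering theorem for lacunary sequences.

In the $p$-adic problem of de Mathan and Teuli\'e \cite{MT}, the last factor is replaced by $|q|_p$. Einsiedler and Kleinbock \cite{EK} proved that the exceptions have Hausdorff dimension zero; see also \cite{BBEK}. For fixed $\delta\in\R$ and $\kappa\in\Z$, the typical size of the small values of $q\inn{q\alpha+\delta}|q+\kappa|_p$ is about $(\log q)^{-2}$, by work of Bugeaud, Haynes and Velani \cite{BHV} and of Chow and Jones \cite{CJ}. The analogue of Cassels' question was settled by Aka, Gorodnik, Vishe and Yifrach \cite{AGVY}. They proved that almost every $\alpha$, and every quadratic irrational, satisfies
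\begin{equation}\label{eq:P}
\forall\delta\in\R,\ \forall\kappa\in\Z_p,\qquad \liminf_{q\to+\infty}q\,\inn{q\alpha+\delta}\,|q+\kappa|_p=0,
\end{equation}
in the weaker form where $q$ may have either sign. Their theorem gives no rate. For a single $\kappa$, the covering theorem of \cite{HSSZ}, applied to a lacunary sequence converging to $-\kappa$ in $\Z_p$, gives the rate $C/\log q$ for all $\delta$. However, the null set that has to be removed then depends on $\kappa$.

Our main result gives this rate for all pairs of shifts at once, and shows that the exponent of the logarithm cannot be increased.

\begin{theorem}\label{thm:main}
For every prime $p$ there are $c_p,C_p>0$ such that almost every $\alpha\in\R$ has the following properties.
\begin{enumerate}
\item[(a)] For all $X\ge X_0(\alpha,p)$, all $\delta\in\R$ and all $\kappa\in\Z_p$, there is an integer $q\in[X^{1/8},X]$ with
\[
q\,\inn{q\alpha+\delta}\,|q+\kappa|_p\le \frac{C_p}{\log X}.
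\]
\item[(b)] There are $\delta\in\R$ and $\kappa\in\Z_p$ with
\[
\liminf_{|q|\to\infty}\ |q|\,\log|q|\,\log\log|q|\ \inn{q\alpha+\delta}\,|q+\kappa|_p\ge c_p .
\]
\end{enumerate}
\end{theorem}

From part (a) and a theorem of Einsiedler, Fishman and Shapira \cite{EFS} we deduce a fully inhomogeneous version of the result of \cite{EK}.

\begin{theorem}\label{thm:dim}
Property \eqref{eq:P} holds if the continued fraction of $\alpha$ contains every finite word. It also holds if the number of distinct blocks of length $L$ in the base-$p$ expansion of $\alpha$ grows exponentially with $L$. The set of $\alpha$ for which \eqref{eq:P} fails has Hausdorff dimension zero.
\end{theorem}

We expect that $\log\log|q|$ can be removed from part (b), but we have not proved this. We obtain no rate for quadratic irrationals. The assertion that \eqref{eq:P} holds for every irrational (compare \cite[Conjecture 1.6]{CJ}) contains the conjecture of de Mathan and Teuli\'e and remains open.

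The proof of part (a) is a counting argument and does not use \cite{AGVY}. Write $\alpha=(\theta+c)/p^K$, where $\theta\in[0,1)$ and the integer $c$ records the first $K$ digits of $\alpha$. Denominators divisible by $p^K$ see only $\theta$. We show that they leave a list of shifts without a solution whose size is exponential with an arbitrarily small exponent. Each shift on the list then survives the remaining denominators for only an exponentially small proportion of the $c$.

The first step is in the spirit of results on dense dilates due to Boshernitzan \cite{Bos} and to Alon and Peres \cite{AP}. Uniformity in the shift comes from the fingerprint idea of Kleitman and Winston \cite{KW}. Part (b) uses the method of Peres and Schlag \cite{PS}; see \cite{BM,BV} for related constructions in the homogeneous problem.

\subsection{Organisation of the paper}
Section \ref{sec:not} fixes notation, and Section \ref{sec:cover} contains a covering lemma that is used twice. Section \ref{sec:shifts} produces the list of shifts. Section \ref{sec:cones} proves an equidistribution statement modulo $p^k$, which Section \ref{sec:digits} applies to the first digits of $\alpha$. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:dim} in Section \ref{sec:dim}.

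\section{Notation}\label{sec:not}

The prime $p$ is fixed, and implied constants depend only on $p$ unless indicated. We put $\e(x)=e^{2\pi ix}$, write $\|\cdot\|$ for the maximum norm, and write $|\cdot|$ for the cardinality or the measure of a set.

Until the end of Section \ref{sec:upper}, $C\ge1$ is a constant and $T$ is an integer that is large in terms of $p$, $C$ and all other fixed parameters. The symbol $o(1)$ refers to $T\to\infty$. Set
\[
\ve=\frac CT,\qquad m=\Big\lfloor\frac{\log_pT}{300}\Big\rfloor,\qquad H=p^{3m},\qquad \rho=8H^2\ve,\qquad V=\frac{\ve m^2}{1000p}.
\]
Thus $H\le T^{1/100}$ and $T^{-1}\le\rho\le T^{-0.97}$.

Let $\cD$ be the set of irrational $\beta$ with $q\inn{q\beta}\ge2T^{-6}$ for $1\le q\le p^{10T}$. Its complement in $[0,1)$ has measure $O(T^{-5})$. For $X\le p^{10T}$, call an irrational $\beta$ \emph{$X$-regular} if $q\inn{q\beta}\ge T^{-6}$ for $1\le q\le X$. Every irrational within $T^{-6}X^{-2}$ of $\cD$ is $X$-regular.

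If $\beta$ is $X$-regular, its convergent denominators satisfy $q_{i+1}\le T^6q_i$ whenever $q_i\le X$. This has two consequences.

\begin{enumerate}
\item[(R1)] If $l$ runs over $A\le X$ consecutive integers and $I$ is an interval, then
\[
\#\{(l,b):b\in\Z,\ l\beta+b\in I\}=A|I|+O(T^7).
\]
Indeed, the error is $O(\sum_{q_i\le A}q_{i+1}/q_i)$ by the classical discrepancy bound \cite[Ch.~2, \S3]{KN}.
\item[(R2)] For $1\le Z\le X$, the two convergents with $q_i\le Z<q_{i+1}$ give a matrix $\gamma=\gamma(\beta,Z)\in\SL_2(\Z)$ whose columns $(q,b)$ satisfy $0<q\le T^6Z$ and $|q\beta+b|\le1/Z$. One column has $q>Z$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\|\gamma^{-1}\lambda\|\le |q|/Z+T^6Z\,|q\beta+b|\qquad\text{for all }\lambda=(q,b)\in\R^2 .
\end{equation}
\end{enumerate}

Given $Q\ge1$ and $1\le i,j\le3m$, define
\[
\cH_{ij}=\big\{(q,x)\in\Z\times\R:\ q\in p^jQ\cdot[1,1.1],\ \ x\in p^i\ve Q^{-1}\cdot[1,1.1],\ \ |q|_p=p^{-i-j}\big\},
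\]
and let $\cH$ be the union of these disjoint sets. On $\cH$ we have
\begin{equation}\label{eq:H}
0<q\le2HQ,\qquad 0<x\le2H\ve/Q,\qquad \ve\le q|q|_p\,x\le1.21\ve .
\end{equation}
A pair $(\beta,\delta)$ \emph{hits at scale $Q$} if $(q,q\beta+\delta+b)\in\cH$ for some integers $q,b$. It is \emph{solvable at scale $Q$} if some integer $q\in[Q,TQ]$ satisfies
\[
|q|_p\ge1/T\qquad\text{and}\qquad q|q|_p\inn{q\beta+\delta}\le7\ve .
\]

\begin{lemma}\label{lem:pert}
Suppose that $(\beta',\delta')$ hits at scale $Q$ and that $|\beta-\beta'|\le(TQ)^{-2}$. Suppose also that $\inn{q_0\beta+\delta-\delta'}\le2/(TQ)$ for some $q_0\in[0,Q]$ divisible by $pH^2$. Then $(\beta,\delta)$ is solvable at scale $Q$.
\end{lemma}

\begin{proof}
Let $(q,x)\in\cH$ be the point given by the hit. Then $q+q_0\le2q$ and $|q+q_0|_p=|q|_p\ge H^{-2}$. Also $\inn{(q+q_0)\beta+\delta}\le x+3/(TQ)\le2.5x$. Now apply \eqref{eq:H} to see that $q+q_0$ has the required properties.
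\end{proof}

\section{A covering lemma}\label{sec:cover}

In the next lemma each of the $J$ labels $w_j$ may be chosen after $\theta$ is known. A union bound over all the labels would be too costly, so we record only a few of them. The probability $\mathbb P$ is Lebesgue measure on $[0,1)$.

\begin{lemma}\label{lem:cover}
Let $B\ge1$, and let $C$ be sufficiently large in terms of $B$ and $p$. Let $U$ and $W$ be nonempty sets with at most $T^B$ elements, let $N_0\ge1$, and let $J\ge T/(B\log T)$. Let $\cF_0\subset\dots\subset\cF_J$ be finite algebras of intervals in $[0,1)$. For $1\le j\le J$ and $w\in W$, let $S_j(w)\subset U$ be an $\cF_j$-measurable random set. Assume that for every $j$ and every fixed $E\subset U$ with $|E|\ge N_0$,
\begin{equation}\label{eq:hyp}
\mathbb P\Big(\min_{w\in W}|S_j(w)\cap E|<V|E|\ \Big|\ \cF_{j-1}\Big)\le T^{-1/2}.
\end{equation}
Then, outside an event of probability $T^{-10}$,
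\[
\Big|U\setminus\bigcup_{j\le J}S_j(w_j)\Big|<N_0\qquad\text{for all }w_1,\dots,w_J\in W .
\]
\end{lemma}

\begin{proof}
Put $s=V^{-1}B\log T\ll BT/(C\log T)$. For large $C$ we have $s\le J/(10B)$. A \emph{record} is a set $\cJ\subset\{1,\dots,J\}$ with $|\cJ|\le s$, together with labels $(w_j)_{j\in\cJ}$. It defines the $\cF_j$-measurable sets
\[
E_j=U\setminus\bigcup_{i\in\cJ,\ i\le j}S_i(w_i).
\]
Say that the record \emph{occurs} if, for each $j\notin\cJ$, we have $|E_{j-1}|\ge N_0$ and $\min_w|S_j(w)\cap E_{j-1}|<V|E_{j-1}|$. By \eqref{eq:hyp} and successive conditioning, this has probability at most $T^{-(J-s)/2}$.

Suppose that $w_1,\dots,w_J$ leave at least $N_0$ points uncovered. Going through the indices in order, put $j$ in $\cJ$ exactly when $|S_j(w_j)\cap E_{j-1}|\ge V|E_{j-1}|$. Then $1\le|E_J|\le|U|(1-V)^{|\cJ|}$, so $|\cJ|\le s$, and we have built a record that occurs. There are at most $2^J|W|^s$ records. The probability in question is therefore at most $2^JT^{J/10}T^{-0.45J}\le T^{-10}$.
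\end{proof}

\section{Shifts without solutions}\label{sec:shifts}

Fix $0<\eta<1/2$. Let $\Sigma(\theta)$ be the set of $\delta\in[0,1)$ such that none of the pairs $(p^n\theta,\delta)$ with $0\le n\le\eta T$ is solvable at a scale $Q\in[p^{2\eta T},p^{5T}]$.

\begin{proposition}\label{prop:shifts}
Let $C$ be sufficiently large in terms of $\eta$ and $p$. For $\theta\in[0,1)$ outside a set of measure $O(T^{-4})$, the set $\Sigma(\theta)$ is covered by at most $p^{3\eta T}$ intervals of length $p^{-4T}$.
\end{proposition}

Put $N_0=T^{26}$, and let $N$ be the least power of $p$ exceeding $N_0^{8/\eta}$. We first verify the hypothesis of the covering lemma.

\begin{lemma}\label{lem:block1}
Let $Q\in[N,p^{5T}]$ be a power of $p$, let $h=1/(TQ)$, and let $E\subset\{0,\dots,N-1\}$ have at least $N_0$ elements. Let $I$ be an interval of length $N^3/Q^2$ that meets $\cD$. Then all $T^3Q$-regular $\beta\in I$, outside a set of measure $T^{-1/2}|I|$, satisfy
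\[
\#\{a\in E:\ (\beta,\delta+ah)\text{ hits at scale }Q\}\ge V|E|\qquad\text{for every }\delta\in\R .
\]
\end{lemma}

\begin{proof}
Let $I^*$ be the set of $T^3Q$-regular points of $I$. Cut the positive integers into the blocks $\cA_r=(rQ/N,(r+1)Q/N]$, $r\ge0$. We claim that for $r\ge1$ and $t>0$,
\begin{equation}\label{eq:count}
\int_I\#\{l\in\cA_r:\inn{l\beta}\le t\}\,d\beta\ll t\,|I|\,Q/N .
\end{equation}
Put $l_0=rQ/N$ and fix $\beta_0\in I\cap\cD$. The condition $|l\beta+b|\le t$ cuts out of $I$ a set of measure at most $\min(|I|,2t/l_0)$, and this set is empty unless $|l\beta_0+b|\le t+2l_0|I|$. By (R1), the number of such pairs $(l,b)$ is $O((t+l_0|I|)Q/N)$, because $l_0|I|Q/N\ge N\ge T^7$. This proves \eqref{eq:count}.

If one pair $(\beta,\delta)$ gives two points of $\cH$, then $\inn{l\beta}\le2H\ve/Q$ for some $0<l\le2HQ$. For $\beta\in I^*$ this forces $l>Q/N$. By \eqref{eq:count}, such $\beta$ have measure $O(\rho|I|)$, and we discard them. It is now enough to count hits with multiplicity.

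Let $\widehat E(t)=|E|^{-1}\sum_{a\in E}\e(at)$. For a power $g\le T$ of $p$, put
\[
\Phi_g(\beta)=\frac1Q\sum_{1\le l\le gT^2Q}\frac{|\widehat E(lh/g)|}{\inn{l\beta}} .
\]
Each block occurring in this sum satisfies
\[
\int_{I^*}\sum_{l\in\cA_r}\inn{l\beta}^{-1}\,d\beta\ll T^7|I|\,Q/N .
\]
For $r\ge1$, sum \eqref{eq:count} over the $O(T)$ dyadic values $t\in[T^{-9}/Q,1]$. For $r=0$, use that the points $l\beta$ with $0\le l\le Q/N$ are $T^{-6}N/Q$-separated modulo one.

By the large sieve and the Cauchy--Schwarz inequality, the maxima of $|\widehat E|$ on the intervals $[n/N,(n+1)/N]$, $0\le n<N$, have sum $O(N|E|^{-1/2})$. The map $l\mapsto lh/g \bmod 1$ sends each block into one of these intervals, and each interval receives at most $T^3$ blocks. Hence
\[
\int_{I^*}\Phi_g\ll T^{10}|E|^{-1/2}|I|\le T^{-3}|I| .
\]
After discarding a further set of measure $O(T^{-1}|I|\log T)$, we have $\Phi_g(\beta)\le T^{-2}$ for all $g$.

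Fix $i,j$ and take $g=p^{i+j+1}$. Let $q$ run over the integers in $p^jQ\cdot[1,1.1]$ that are congruent to $p^{i+j}$ modulo $g$. We count the points $q\beta+\delta+ah$, $a\in E$, that lie in $p^i\ve Q^{-1}\cdot[1,1.1]$ modulo one. Apply the Erd\H os--Tur\'an inequality \cite[Ch.~1, Theorem 1]{Mon} with frequencies $l\le T^2Q$. Its coefficients are $O(1/Q)$, since the interval has length at most $1/Q$. The $l$-th exponential sum is at most $|E||\widehat E(lh)|/\inn{lg\beta}$. So the count is
\[
(1+o(1))\frac{\ve|E|}{100p}+O\big(|E|(T^{-2}+\Phi_g(\beta))\big)\ge\frac{\ve|E|}{200p},
\]
uniformly in $\delta$. Summing over $i$ and $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shifts}]
We may assume that $p^n\theta\in\cD$ for $0\le n\le T$. Fix a power $Q$ of $p$ in $[p^{2\eta T},p^{5T}]$ and put $h=1/(TQ)$. Set
\[
U=\{0,\dots,N-1\},\qquad W=h\Z\cap[0,T^9/Q],\qquad J=\Big\lfloor\frac{\eta T}{4\log_pN}\Big\rfloor .
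\]
Let $\cF_j$ be generated by the partition of $[0,1)$ into intervals of length $N^{-4j-1}Q^{-2}$. Multiplication by $N^{4j}$ maps an atom of $\cF_{j-1}$ onto an interval of length $N^3/Q^2$, and an atom of $\cF_j$ onto an interval $I'$ of length $1/(NQ^2)$. If $I'$ meets $\cD$, define on that atom
\[
S_j(w)=\{a\in U:\ (\beta',w+ah)\text{ hits at scale $Q$ for some }\beta'\in I'\}.
\]
Otherwise put $S_j(w)=U$. In the first case all irrationals in $I'$ are $T^3Q$-regular, so Lemma \ref{lem:block1} gives \eqref{eq:hyp}. Thus Lemma \ref{lem:cover} applies with $B=B(\eta,p)$. We discard its exceptional event for each of the $O(T)$ values of $Q$.

Let $\delta_0\in\R$ and $\beta=N^{4j}\theta$. By (R1) for $pH^2\beta\in\cD$, some multiple $q_0\in[0,Q]$ of $pH^2$ puts $q_0\beta+\delta_0$ in $[0,T^9/Q]$ modulo one. So $\inn{q_0\beta+\delta_0-w_j}\le h$ for some $w_j\in W$. If $a\in S_j(w_j)$, then by Lemma \ref{lem:pert} the pair $(\beta,\delta)$ is solvable for every $\delta\in\delta_0+[ah,(a+1)h]$. Consequently, when any interval of length $Nh$ is cut into $N$ equal parts, fewer than $N_0$ of the parts meet $\Sigma(\theta)$.

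Now let $Q_l=p^{\lceil2\eta T\rceil}N^l$. Start from $TQ_0$ intervals of length $1/(TQ_0)$ covering $[0,1]$, and subdivide using $Q=Q_1,Q_2,\dots$, until $Q_l\ge p^{4T}$. At that point $N^l\le p^{4T}$, so at most $TQ_0N_0^{\,l}\le TQ_0\,p^{\eta T/2}\le p^{3\eta T}$ intervals remain.
\end{proof}

\section{Cones modulo $p^k$}\label{sec:cones}

Let $\nu=2^{-10}$ and $P=p^k$, where $k$ is a positive multiple of $2^{10}$. Given $\phi:\Z/P\Z\to[0,1]$, define
\[
F_\phi(q,b)=\begin{cases}\phi(bq^{-1}),&p\nmid q,\\0,&p\mid q.\end{cases}
\]
The mean $\overline F_\phi$ of this function is $1-1/p$ times the mean of $\phi$. We need to sum $F_\phi$ over convex sets of area somewhat less than $P$. This is just beyond the P\'olya--Vinogradov range, and we gain by allowing a random change of basis.

\begin{proposition}\label{prop:cone}
All $\gamma\in\SL_2(\Z/P\Z)$, apart from a proportion $O(P^{-\nu})$, have the following property. If $\cK\subset\R^2$ is convex with diameter at most $B\sqrt P$, where $B\ge1$, and if $u_0\in\Z^2$ and $\ell\ge1$ is prime to $p$, then
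\[
\sum_{u\in\cK\cap(u_0+\ell\Z^2)}F_\phi(\gamma u)=\ell^{-2}\,\overline F_\phi\,|\cK|+O(B^2P^{1-\nu}\log P).
\]
\end{proposition}

Let $\phi_g$ be the function obtained by averaging $\phi$ over cosets of $p^{k-g}\Z$, and let $\psi_g=\phi_g-\phi_{g+1}$. We regard $\psi_g$ as a function on $\mathbb P^1(\Q_p)$ that vanishes outside $\Z_p$. For $\xi=(y,z)$ put $[\xi]=-y/z$. Set $D=P^{1/32}$.

\begin{lemma}\label{lem:four}
Let $p^g\le D$, and let $\xi_1,\dots,\xi_4\in\Z_p^2\setminus p\Z_p^2$ satisfy $|\det(\xi_i,\xi_j)|_p\ge1/D$ for $i\ne j$. Then, for the Haar probability measure,
\[
\int_{\GL_2(\Z_p)}\prod_{i=1}^4\psi_g([\gamma\xi_i])\,d\gamma\ll\frac1D .
\]
\end{lemma}

\begin{proof}
Put $t_i=[\gamma\xi_i]$ and $M=\sqrt P$. The integrand is supported on the set $\Omega$ where all $t_i$ lie in $\Z_p$. This set is defined by conditions on $\gamma$ modulo $p$, and on it $|t_i-t_j|_p\ge1/D$. For $t\in\Z_p$, expand
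\[
\psi_g(t+My)=\sum_{\chi\bmod M}a(t,\chi)\,\e(\chi y/M)\qquad(y\in\Z_p).
\]
Then $\sum_\chi|a(t,\chi)|^2\le1$. Since $\psi_g$ has mean zero on cosets of $p^{k-g-1}\Z_p$, we have $a(t,\chi)=0$ unless $|\chi|_p\ge p^{-g}\ge1/D$.

Replace $\gamma$ by $(1+MA)\gamma$, where $A$ is a uniformly random $2\times2$ matrix over $\Z_p$. Modulo $P$, this replaces each $t_i$ by $t_i+Mf(t_i)$, where $f$ is a uniformly random polynomial over $\Z_p$ of degree at most two. The average of the integrand over $A$ is therefore $\sum\prod_ia(t_i,\chi_i)$, summed over the quadruples with
\[
\sum_i\chi_if(t_i)\equiv0\pmod M\qquad\text{for all such }f .
\]
Taking $f$ monic and vanishing at two of the $t_i$ shows that any one $\chi_j$ determines any other up to $D^2$ possibilities. In particular $\chi_1\pi_1+\chi_2\pi_2\equiv0$, where $\pi_i=(t_i-t_3)(t_i-t_4)$. By Cauchy--Schwarz, the average over $A$ is at most $D^4\,\Xi(\gamma)^{1/2}$ in absolute value, where
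\[
\Xi(\gamma)=\sum_{\chi_1\pi_1+\chi_2\pi_2\equiv0\ (M)}|a(t_1,\chi_1)|^2\,|a(t_2,\chi_2)|^2 .
\]

For $s\in1+pD\Z_p$, define a linear map $\tau_s$ by $\tau_s\xi_1=\xi_1$ and $\tau_s\xi_2=s\xi_2$. It is congruent to the identity modulo $p$. Replacing $\gamma$ by $\gamma\tau_s$ preserves $\Omega$, fixes $t_1$ and $t_2$, and multiplies $\pi_1/\pi_2$ by $s^2$. For fixed $\chi_1,\chi_2$ with $|\chi_1|_p\ge1/D$, the congruence in $\Xi(\gamma\tau_s)$ confines $s^2$ to a ball of radius $D^5/M$. This happens for a proportion $O(D^6/M)$ of the $s$. Hence $\int_\Omega\Xi\ll D^6/M$, and the integral in the lemma is $O(D^7M^{-1/2})=O(1/D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Write $F=F_\phi$. We may take $u_0\equiv0$ modulo $P$. Then $F(\gamma(u_0+\ell u))=F(\gamma u)$, so it is enough to treat $\ell=1$.

Let $Y=P^{1/2+\nu}$, and let $\omega$ be the product of two Fej\'er kernels of order $Y$, viewed as a probability measure on $\Z^2\cap(-P/2,P/2]^2$. Then $\sum_u\omega(u)\|u\|\ll(P/Y)\log P$. Translating $\cK$ by $u\in\Z^2$ changes $O(\|u\|B\sqrt P)$ of its integer points. So convolving $F\circ\gamma$ with $\omega$ changes the sum by $O(BP^{1-\nu}\log P)$. The convolution equals $\overline F+G_\gamma(u/P)$, where
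\[
G_\gamma(v)=\sum_{0<\|\xi\|<Y}\omega_\xi\,\widehat F(\gamma^{-t}\xi)\,\e(\xi\cdot v),\qquad
\widehat F(\xi)=P^{-2}\sum_{u\bmod P}F(u)\,\e(-\xi\cdot u/P),
\]
and $0\le\omega_\xi\le1$. By Markov's inequality it suffices to show that $\|G_\gamma\|_\infty$ has mean $O(P^{-6\nu})$.

The formula for Ramanujan sums gives
\[
\widehat F(p^g\xi)=p^gP^{-1}\psi_g([\xi])\qquad(p\nmid\xi,\ g\le k-2).
\]
So $G_\gamma$ is unchanged when $\gamma$ is multiplied by a scalar unit. The scalars and $\SL_2(\Z_p)$ generate a subgroup of index at most $4$ in $\GL_2(\Z_p)$. We may therefore take the mean over $\GL_2(\Z_p)$.

Let $G_{\gamma,g}$ collect the frequencies exactly divisible by $p^g$, and put $Y_g=Y/p^g$. Trivially $\|G_{\gamma,g}\|_\infty\ll p^{-g}P^{2\nu}$, which is enough for $p^g>D$. Suppose that $p^g\le D$. The square of $G_{\gamma,g}$ has $O(Y_g^2)$ frequencies, so
\[
\|G_{\gamma,g}\|_\infty^4\ll Y_g^2\,\|G_{\gamma,g}\|_4^4 .
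\]
Expand the last norm as a sum over the $O(Y_g^6)$ quadruples with $\xi_1+\dots+\xi_4=0$, $p\nmid\xi_i$ and $\|\xi_i\|<Y_g$. Since $Y_g\ge D$, only $O(Y_g^6/D)$ of them have $D\mid\det(\xi_i,\xi_j)$ for some $i\ne j$. Lemma \ref{lem:four} applies to the others. The mean of $\|G_{\gamma,g}\|_\infty^4$ is thus $O(Y_g^8p^{4g}P^{-4}D^{-1})$. It follows that the mean of $\|G_{\gamma,g}\|_\infty$ is $O(p^{-g}P^{-6\nu})$, and we sum over $g$.
\end{proof}

\section{Changing the first digits}\label{sec:digits}

From now on $k=2^{10}\lceil30\log_pT\rceil$ and $P=p^k$, so that $P^\nu\ge T^{30}$.

\begin{proposition}\label{prop:digits}
Let $C$ be sufficiently large in terms of $p$. For $\theta\in[0,1)$ outside a set of measure $O(T^{-5})$, the following holds for every $\delta\in\R$. For all but at most $T^{-1/4}P$ of the integers $0\le c<P$, the pair $((\theta+c)/P,\delta)$ is solvable at some scale $Q\in[p^{2T},p^{3T}]$.
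\end{proposition}

We use the following lattice point count, which rests on the uniform spectral gap for congruence subgroups; see \cite[\S5]{GN} or \cite[\S3]{NS}. There is $\vartheta>0$ such that each residue class modulo $P$ contains
\begin{equation}\label{eq:GN}
O(X^2P^{-3}+X^{2-\vartheta})
\end{equation}
matrices $\gamma\in\SL_2(\Z)$ with $\|\gamma\|\le X$, uniformly in $X\ge1$, in $k$ and in the class. Put $R=P^{\lceil3/\vartheta\rceil}$.

\begin{lemma}\label{lem:block2}
Let $Q\in[p^{2T},p^{3T}]$, and let $E\subset\{0,\dots,P-1\}$ have at least $T^{-1/4}P$ elements. Let $I$ be an interval of length $R^2P/Q^2$ that meets $\cD$. Then all $Q$-regular $\theta\in I$, outside a set of measure $T^{-1/2}|I|$, satisfy
\[
\#\{c\in E:\ ((\theta+c)/P,\delta)\text{ hits at scale }Q\}\ge V|E|\qquad\text{for every }\delta\in\R .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $\theta$.} Let $\phi$ be the indicator function of $E$. Put $Z=Q/\sqrt P$ and $\gamma=\gamma(\theta,Z)$. We discard $\theta$ if $\gamma$ modulo $P$ is exceptional in Proposition \ref{prop:cone} for one of the functions $\phi_s$ with $s\le6m$. There are $O(mP^{3-\nu})$ such classes.

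Fix $\theta_0\in I\cap\cD$ and let $\gamma_0=\gamma(\theta_0,Z/R)$. Since $|I|=(R/Z)^2$, applying \eqref{eq:cramer} for $\gamma_0$ to the columns of $\gamma$ gives $\|\gamma_0^{-1}\gamma\|\le3T^{12}R$. By \eqref{eq:GN}, only $O(mT^{24}R^2P^{-\nu})$ matrices $\gamma$ are discarded. By (R2), each arises from a set of $\theta$ of measure at most $2/Z^2=2|I|/R^2$. The discarded set therefore has measure at most $T^{-1/2}|I|$. Fix one of the remaining $\theta$, and fix $\delta$.

\medskip
\emph{Step 2: counting with multiplicity.} For $\lambda=(q,b)\in\R^2$ put $x(\lambda)=(q\theta+b)/P+\delta$. Define
\[
\Lambda_{ij}=\{\lambda\in\Z^2:(q,x(\lambda))\in\cH_{ij}\},\qquad \Lambda=\bigcup\Lambda_{ij},\qquad
\cL_c=\{(q,b)\in\Z^2:b\equiv qc\ (P)\}.
\]
The pair $((\theta+c)/P,\delta)$ hits exactly when $\cL_c$ meets $\Lambda$. Differences of points of $\Lambda$ lie in the parallelogram
\[
\cB=\{(q,b)\in\R^2:\ |q|\le2HQ,\ |q\theta+b|\le2HP\ve/Q\},
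\]
which has area $2\rho P$. By \eqref{eq:cramer}, $\gamma^{-1}\cB$ has diameter $O(T^6\sqrt P)$. By (R2), $\cB$ contains the columns of $\gamma$ multiplied by $T^{-6}\sqrt P$, and hence the columns themselves.

Give $\lambda$ the \emph{weight} $\#\{c\in E:\lambda\in\cL_c\}$. Let $\lambda\in\Lambda_{ij}$ and $s=i+j$. The weight is zero unless $p^s\mid\lambda$, and in that case it equals $p^sF_{\phi_s}(p^{-s}\lambda)\le H^2$. The real conditions defining $\Lambda_{ij}$ describe a parallelogram of area $p^sP\ve/100$. Substitute $\lambda=p^s\gamma u$ and apply Proposition \ref{prop:cone}. For $p\nmid\ell$, the points of $\Lambda_{ij}$ in a given class modulo $\ell$ have total weight
\begin{equation}\label{eq:weight}
\ell^{-2}\sigma+O(T^{-17}P),\qquad\text{where }\ \sigma=\Big(1-\frac1p\Big)\frac{\ve|E|}{100}\gg T^{-5/4}P .
\end{equation}

It remains to control repetitions, that is, distinct points of $\Lambda$ in the same $\cL_c$. Consider the symmetric convex body
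\[
\cK=\{(\Delta,n)\in\cB\times\R:\ |n-\Delta_1\delta|\le\rho\},
\]
of volume $4\rho^2P$. For $\lambda=(q,b)\in\Lambda$ and $\Delta\in\cB$ we have
\[
\det(\lambda,\Delta)/P-\Delta_1\delta=q(\Delta_1\theta+\Delta_2)/P-\Delta_1x(\lambda).
\]
Together with \eqref{eq:H}, this gives
\begin{equation}\label{eq:inK}
(\Delta,\det(\lambda,\Delta)/P)\in\cK .
\end{equation}
If $\lambda$ and $\lambda+\Delta$ both lie in $\Lambda\cap\cL_c$, then this point belongs to $\Z^3$. There are now two cases.

\medskip
\emph{Step 3: no nonzero integral linear form is bounded by $1/2$ on $\cK$.} By Mahler's transference theorem \cite[Ch.~VIII]{Cas}, the last successive minimum of $\cK$ is $O(1)$. Hence $|\cK\cap\Z^3|\ll\rho^2P$. Subtracting one point of $\Lambda\cap\cL_c$ from the others gives
\[
\sum_c\max(|\Lambda\cap\cL_c|-1,0)\le\sum_\Delta\#\{c:\Delta\in\cL_c\},
\]
where $\Delta$ runs over the nonzero projections of points of $\cK\cap\Z^3$.

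A vector exactly divisible by $p^g$ lies in at most $p^g$ of the $\cL_c$. The terms with $p^g\le\rho^{-1/2}$ thus contribute $O(\rho^{3/2}P)$. For larger $g$, note that $\cB$ contains $O(\rho Pp^{-2g}+T^6\sqrt P\,p^{-g})$ nonzero points of $p^g\Z^2$, and none unless $p^g\ll T^6\sqrt P$. These terms contribute $O(\rho^{3/2}P+T^6\sqrt P\log P)$. The total is $O(T^{-1.4}P)=o(\sigma)$. By \eqref{eq:weight} with $\ell=1$, at least $(9-o(1))m^2\sigma\ge V|E|$ elements of $E$ give a hit.

\medskip
\emph{Step 4: some primitive integral form $rn-\det(a,\Delta)$ is bounded by $1/2$ on $\cK$.} Here $r\in\Z$ and $a\in\Z^2$. We have $r\ne0$, because $\cB$ contains a basis of $\Z^2$. Also $|r|\le1/\rho\le T$. Put
\[
\mu(\lambda)=r\lambda-Pa .
\]
For $\lambda=(q,b)\in\Lambda$, the first coordinate of $\mu(\lambda)$ has $p$-adic norm $|rq|_p>1/P$, so $\mu(\lambda)\ne0$. By \eqref{eq:inK}, $|\det(\mu(\lambda),\Delta)|\le P/2$ for all $\Delta\in\cB$. Taking for $\Delta$ the dilated columns of $\gamma$ gives
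\begin{equation}\label{eq:mu}
\|\gamma^{-1}\mu(\lambda)\|\le T^6\sqrt P .
\end{equation}
If $\lambda,\lambda'\in\Lambda\cap\cL_c$, then $\det(\mu(\lambda),\lambda'-\lambda)$ is a multiple of $P$, so it vanishes. Thus $\mu(\lambda)$ and $\mu(\lambda')$ are parallel.

Write $Pa/r=(q_*,b_*)$ and $x_*=x(Pa/r)$. If $|q_*|\ge p^{3m/2}Q$, keep only the indices $j\le m$, so that $q/q_*=o(1)$. Otherwise keep only the indices $j>2m$, so that $q_*/q=o(1)$. Restrict $i$ in the same way, comparing $|x_*|$ with $p^{3m/2}\ve/Q$. This leaves $m^2$ of the sets $\Lambda_{ij}$. From them, keep the points $\lambda$ for which no prime $\ell\ne p$ divides $\mu(\lambda)$.

A prime $\ell\ne p$ that divides $r$ removes nothing, since the form is primitive. Any other prime $\ell\neq p$ removes one class modulo $\ell$. For $\ell\le T^{15}$ we use \eqref{eq:weight}. By \eqref{eq:mu}, the larger primes remove a weight $O(H^2\sum_{\ell>T^{15}}T^{12}P\ell^{-2})=O(T^{-2}P)$. The kept points therefore have total weight at least
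\[
m^2\sigma\Big(1-\sum_{\ell\text{ prime}}\ell^{-2}-o(1)\Big)\ge\frac{m^2\sigma}2\ge V|E| .
\]

To finish, we show that no $\cL_c$ contains two kept points $\lambda\ne\lambda'$. If it does, then $\mu(\lambda')=\tau\mu(\lambda)$ with $\tau=\pm p^e$, $e\in\Z$, and $\tau\ne1$. With the obvious notation,
\[
q'-q_*=\tau(q-q_*),\qquad x'-x_*=\tau(x-x_*),\qquad|q'|_p=|\tau|_p|q|_p .
\]
If we kept the indices $j\le m$ or the indices $i\le m$, then $\tau=1+o(1)$, which is impossible. Otherwise both $q'/q$ and $x'/x$ equal $\tau(1+o(1))$. Then $\tau>0$, and
\[
\frac{q'|q'|_p\,x'}{q|q|_p\,x}=\tau(1+o(1)).
\]
By \eqref{eq:H} the left side lies between $1/1.21$ and $1.21$. This again forces $\tau=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:digits}]
We may assume that $\theta\in\cD$. Let $Q_j=p^{2T}(RP)^j$, and let $J$ be maximal with $Q_J\le p^{3T}$. Let $\cF_j$ be generated by the partition into intervals of length $1/(PQ_j^2)$. The atoms of $\cF_{j-1}$ then have length $R^2P/Q_j^2$. Take $U=\{0,\dots,P-1\}$, $W=\{0,\dots,T^9P\}$ and $N_0=T^{-1/4}P$. On an atom $I'$ of $\cF_j$ that meets $\cD$, define
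\[
S_j(w)=\Big\{c\in U:\ \Big(\frac{\theta'+c}P,\frac w{TQ_j}\Big)\text{ hits at scale $Q_j$ for some }\theta'\in I'\Big\}.
\]
On the other atoms put $S_j(w)=U$. In the first case all irrationals in $I'$ are $Q_j$-regular, so Lemma \ref{lem:block2} gives \eqref{eq:hyp}. Thus Lemma \ref{lem:cover} applies with $B=B(p)$.

Given $\delta$ and $j$, (R1) provides $0\le l\le Q_j/P$ and $w_j\in W$ with
\[
\inn{l\theta+\delta-w_j/(TQ_j)}\le1/(TQ_j).
\]
For $q_0=Pl$ we have $q_0(\theta+c)/P\equiv l\theta$ modulo one, whatever the value of $c$. By Lemma \ref{lem:pert}, the pair $((\theta+c)/P,\delta)$ is solvable at scale $Q_j$ for every $c\in S_j(w_j)$. Lemma \ref{lem:cover} completes the proof.
\end{proof}

\section{Proof of the main theorem: the upper bound}\label{sec:upper}

Take $\eta=10^{-6}$, and fix $C=C(p)$ for which Propositions \ref{prop:shifts} and \ref{prop:digits} hold. Put $n_1=\lceil(1+3\eta/2)T\rceil$.

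\begin{proposition}\label{prop:homog}
For $\alpha\in[0,1)$ outside a set of measure $O(T^{-4})$, and for every $\delta\in\R$, there is an integer $q^*$ with
\[
2p^{n_1}\le q^*\le p^{7T},\qquad p^{n_1}\nmid q^*,\qquad q^*|q^*|_p\inn{q^*\alpha+\delta}\le8\ve .
\]
\end{proposition}

\begin{proof}
Let $J=\lfloor T/k\rfloor$, let $\alpha_j$ be the fractional part of $P^j\alpha$, and put $\theta=\alpha_J$. Then $\alpha_{j-1}=(\alpha_j+c_j)/P$, where $\theta,c_1,\dots,c_J$ are independent and uniformly distributed. Discard $\alpha$ if $\theta$ is exceptional in Proposition \ref{prop:shifts}, or if one of $\alpha_1,\dots,\alpha_J$ is exceptional in Proposition \ref{prop:digits}. This removes a set of measure $O(T^{-4})$.

Suppose that $\alpha$ has not been discarded and that some $\delta\in[0,1)$ admits no $q^*$. The quantity $q|q|_p$ is unchanged when $q$ is multiplied by $p$. If $(p^n\theta,\delta)$ were solvable by some $q$, with $n$ and the scale as in the definition of $\Sigma(\theta)$, then $q^*=P^Jp^nq$ would have the three required properties. Hence $\delta\in\Sigma(\theta)$. So $\delta$ is within $p^{-4T}$ of a point $\delta'$ from a list of at most $p^{3\eta T}$ points that depends only on $\theta$.

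Next, none of the pairs $(\alpha_{j-1},\delta')$ with $1\le j\le J$ is solvable at a scale in $[p^{2T},p^{3T}]$. Indeed, a solution $q$ would satisfy $q|\delta-\delta'|\le\ve$, and we could take $q^*=P^{j-1}q$.

Fix $\theta$ and $\delta'$, and choose $c_J,c_{J-1},\dots,c_1$ in this order. By Proposition \ref{prop:digits}, there are at most $T^{-1/4}P$ possibilities at each step. Since $k\le31000\log_pT$, the numbers $\alpha$ under consideration have measure at most
\[
p^{3\eta T}\,T^{-J/4}\le p^{3\eta T-T/125000}\le T^{-4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The statement depends only on $\alpha$ modulo one. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies the conclusion of Proposition \ref{prop:homog} for all large $T$. Given $\delta$ and $\kappa$, choose an integer $0\le\kappa_0<p^{n_1}$ with $\kappa_0\equiv\kappa$ modulo $p^{n_1}$. Apply the proposition to the shift $\delta-\kappa_0\alpha$, and put $q=q^*-\kappa_0$. Then $p^T\le q\le q^*$ and $|q+\kappa|_p=|q^*|_p$. Therefore
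\[
q\,\inn{q\alpha+\delta}\,|q+\kappa|_p\le8C/T .
\]
It remains to take $T=\lfloor\frac17\log_pX\rfloor$.
\end{proof}

\section{Proof of the main theorem: the lower bound}\label{sec:lower}

The parameters of the previous sections are no longer in use. Since $\sum_{q\le x}|q|_p^{-1}\ll x\log x$, the Borel--Cantelli lemma shows that almost every $\alpha$ satisfies
\begin{equation}\label{eq:dioph}
q|q|_p\inn{q\alpha}\gg_\alpha(\log2q)^{-3}\qquad(q\ge1).
\end{equation}
Fix such an $\alpha$. Let $c=c(p)$ be small, and put $\epsilon_k=c/(k\log k)$. For $n,d\ge0$ with $k=\max(n,d)\ge k_0$, where $k_0$ is large in terms of $\alpha$ and $c$, define
\[
B_{n,d}=\bigcup_{|q|\le\epsilon_kp^{n+d}}\big\{(\delta,\kappa)\in[0,1]\times\Z_p:\ \inn{q\alpha+\delta}\le p^{-d},\ |q+\kappa|_p\le p^{-n}\big\}.
\]
A \emph{cell of level $k$} is the product of an interval $[a,a+1]p^{-k}\subset[0,1]$, $a\in\Z$, and a coset of $p^k\Z_p$. Put $L=L_k=\lceil6\log_pk\rceil$.

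\begin{lemma}\label{lem:cells}
Let $k=\max(n,d)\ge k_0$. In any cell of level $k-L$, the proportion of cells of level $k$ that meet $B_{n,d}$ is $O(\epsilon_k)$.
\end{lemma}

\begin{proof}
Put $n'=\min(n,k-L)$ and $d'=\min(d,k-L)$. An integer $q$ matters only if it lies in a given class modulo $p^{n'}$ and $q\alpha$ lies in a given arc of length $O(p^{-d'})$. By \eqref{eq:dioph}, the convergent denominators $q_i\le p^{2k}$ of $p^{n'}\alpha$ satisfy $q_{i+1}/q_i\ll_\alpha k^3$. As in (R1), the number of relevant $q$ is
\[
O(\epsilon_kp^{n+d-n'-d'})+O_\alpha(k^4).
\]
The first term dominates, because $p^{n+d-n'-d'}\ge p^L\ge k^6$. Each $q$ accounts for a proportion $O(p^{n'+d'-n-d})$ of the cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\Omega_k=[0,1]\times\Z_p$ for $k<k_0$. For $k\ge k_0$, let $\Omega_k$ be the union of the cells of level $k$ in $\Omega_{k-1}$ that meet no $B_{n,d}$ with $\max(n,d)=k$. By Lemma \ref{lem:cells},
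\[
|\Omega_{k-1}|-|\Omega_k|\le\lambda_k|\Omega_{k-L}|,\qquad\lambda_k=c_1c/\log k,
\]
where $c_1$ depends only on $p$. We claim that $|\Omega_k|\ge(1-2\lambda_k)|\Omega_{k-1}|$. If this holds at all earlier levels and $c$ is small enough, then
\[
|\Omega_{k-1}|\ge\Big(1-2\sum_{k-L<j<k}\lambda_j\Big)|\Omega_{k-L}|\ge\tfrac12|\Omega_{k-L}|,
\]
and the claim follows at level $k$. So the nested compact sets $\Omega_k$ have a common point $(\delta,\kappa)$, and this point lies in no $B_{n,d}$.

Neither $\inn{q\alpha+\delta}$ nor $|q+\kappa|_p$ can vanish, since otherwise $(\delta,\kappa)$ would lie in $B_{0,k}$ or $B_{k,0}$ for large $k$. Given $q$, define $n,d$ by $|q+\kappa|_p=p^{-n}$ and $p^{-d-1}<\inn{q\alpha+\delta}\le p^{-d}$. Suppose that $|q|$ is large and $|q|\inn{q\alpha+\delta}|q+\kappa|_p<1$. Then $k=\max(n,d)\ge k_0$, so $|q|>\epsilon_kp^{n+d}$. Hence $k\le2\log_p|q|$, and
\[
|q|\,\inn{q\alpha+\delta}\,|q+\kappa|_p>\frac{\epsilon_k}p\gg\frac1{\log|q|\,\log\log|q|}. \qedhere
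\]
\end{proof}

\section{The set of exceptions}\label{sec:dim}

Suppose that $\beta$ satisfies \eqref{eq:P}, and let $\epsilon,X>0$. By the compactness of $\R/\Z\times\Z_p$, there are a neighbourhood $I$ of $\beta$ and an integer $n\ge2$ such that, for all $\beta'\in I$, $\delta'\in\R$ and $\kappa'\in\Z_p$, some $q'>X$ satisfies
\begin{equation}\label{eq:open}
q'\,\inn{q'\beta'+\delta'}\,\max(|q'+\kappa'|_p,\,p^{-n})<\epsilon .
\end{equation}

\begin{lemma}\label{lem:closure}
If the closure of $\{p^j\alpha\bmod1:j\ge0\}$ contains a point satisfying \eqref{eq:P}, then $\alpha$ satisfies \eqref{eq:P}.
\end{lemma}

\begin{proof}
Take $j$ with $\beta'=p^j\alpha\in I$ modulo one. Write $\kappa=-\kappa_0+p^j\kappa'$ with $0\le\kappa_0<p^j$, and put $\delta'=\delta+\kappa_0\alpha$. If $q'$ is given by \eqref{eq:open}, then $q=\kappa_0+p^jq'>X$ satisfies $q\inn{q\alpha+\delta}|q+\kappa|_p<2\epsilon$.
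\end{proof}

\begin{lemma}\label{lem:words}
If the continued fraction of $\alpha$ contains every finite word, then $\alpha$ satisfies \eqref{eq:P}.
\end{lemma}

\begin{proof}
We may assume that $\alpha\in(1,2)$. By Theorem \ref{thm:main}(a), some irrational $\beta\in(1,2)$ satisfies \eqref{eq:P}. Take $I\subset(1,2)$ and $n$ as in \eqref{eq:open}, with $X=10$. Choose a word $u$ such that every continued fraction beginning with $u$ lies in $I$.

The products of the matrices $\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$, $a\ge1$, form a finite group modulo $p^n$. So there is a word $w_1uw_2u\cdots w_ru$ whose prefixes $w_1$, $w_1uw_2,\dots$ represent all elements of this group. This word occurs infinitely often in $\alpha$. Hence we can write
\[
\alpha=\frac{a\beta'+b}{c\beta'+d},\qquad\beta'\in I,\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\equiv\begin{pmatrix}1&0\\0&1\end{pmatrix}\pmod{p^n},
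\]
with $\det\gamma=1$, $c,d\ge0$, and $D=c\beta'+d$ as large as we wish. If $(r,q)^t=\gamma(r',q')^t$, then
\[
D(q\alpha-r)=q'\beta'-r',\qquad q=Dq'-c(q'\beta'-r'),\qquad q\equiv q'\pmod{p^n}.
\]

In particular the lattice $\{(q/D,D(q\alpha-r))\}$ has the basis $(c/D,-1)$, $(d/D,\beta')$. Given $\delta$, there are therefore integers $q_0,r_0$ with $|q_0|\le D$ for which $\delta'=D(q_0\alpha-r_0+\delta)$ lies in $[-2,2]$. Put $\kappa'=\kappa+q_0$, take $q'$ from \eqref{eq:open}, and let $r'$ be the integer nearest to $q'\beta'+\delta'$. Then $q_1=q+q_0$ satisfies
\[
D\le q_1\le2Dq',\qquad\inn{q_1\alpha+\delta}\le\inn{q'\beta'+\delta'}/D,\qquad|q_1+\kappa|_p\le\max(|q'+\kappa'|_p,p^{-n}).
\]
So $q_1\inn{q_1\alpha+\delta}|q_1+\kappa|_p<2\epsilon$.
\end{proof}

\begin{lemma}\label{lem:efs}
Let $\mu$ be a probability measure on $\R/\Z$ that is invariant and ergodic under multiplication by $p$ and has positive entropy. Then the continued fraction of $\mu$-almost every $x$ contains every finite word.
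\end{lemma}

\begin{proof}
By \cite[Theorem 1.7]{EFS}, the conclusion holds provided that the time averages of $\mu$ under the geodesic flow on the space of lattices have no escape of mass. To express this condition through Mahler's criterion, let $\tau_\varsigma(x,S)$ be the measure of the set of $t\in[0,S]$ for which some $1\le q\le\varsigma e^t$ has $\inn{qx}\le\varsigma e^{-t}$. We must show that
\begin{equation}\label{eq:escape}
\lim_{\varsigma\to0}\ \limsup_{S\to\infty}\ \frac1S\int\tau_\varsigma(x,S)\,d\mu(x)=0 .
\end{equation}

Pass to the two-sided sequence of base-$p$ digits. Put $\epsilon_L=\mathbb E\max_w\mu(w\mid\text{past})$, where $w$ runs over the possible blocks of the next $L$ digits. The entropy is positive, so the ergodic theorem for the information function shows that the conditional measures given the past have no atoms. Hence $\epsilon_L\to0$.

Let $A_n$ be the set of $x$ within $p^{-n-L}$ of a fraction with denominator at most $p^{n/2}$. These fractions are $p^{-n}$-separated. Given the first $n$ digits of $x\in A_n$, there are therefore $O(1)$ possibilities for the next $L$ digits. By stationarity and Jensen's inequality, $\mu(A_n)\ll\epsilon_L$.

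Take $\varsigma=p^{-4L}/2$, and let $q_i$ be the convergent denominators of $x$. If $t$ is counted by $\tau_\varsigma$ and $q_i\le e^t<q_{i+1}$, then $q_{i+1}\ge p^{4L}q_i$. For such an $i$, we have $x\in A_n$ whenever $\frac n2\log p$ lies in the first quarter of $[\log q_i,\log q_{i+1}]$. Indeed, in that case $q_i\le p^{n/2}$ and $q_iq_{i+1}\ge p^{n+L}$. It follows that
\[
\tau_\varsigma(x,S)\ll1+\#\{n\le2S/\log p:\ x\in A_n\}.
\]
Integrating gives \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
The first assertion is Lemma \ref{lem:words}. If the number of blocks of $\alpha$ grows exponentially, then by the variational principle the closure of $\{p^j\alpha\bmod1\}$ carries an ergodic measure of positive entropy. Lemmas \ref{lem:efs}, \ref{lem:words} and \ref{lem:closure} now give \eqref{eq:P}.

Finally, let $s>0$. If $\alpha$ is an exception, then for some $L$ all its blocks of length $L$ belong to a family of at most $p^{sL}$ blocks. The numbers in $[0,1]$ allowed by one such family form a set of box dimension at most $s$, and there are countably many families. The exceptions therefore have Hausdorff dimension at most $s$ for every $s>0$.
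\end{proof}

\end{document}
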